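\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\tr}{{\mathsf T}}
\newcommand{\her}{{\mathsf H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\lti}{\mathrm{lti}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Strong Duality and Global Optimality of Linear Policies\\ in Structured Robust Control}
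\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Robust controllers for structured uncertainty are usually sought among linear time-invariant (LTI) systems. Can an adaptive controller tolerate more uncertainty, at least when the uncertainty varies slowly? We answer this question for discrete-time plants with block-structured, norm-bounded, linear dynamic uncertainty whose rate of variation is at most $\nu$. We prove that (i) for every $\nu>0$, LTI controllers achieve the same optimal stability margin and robust performance as arbitrary causal policies; (ii) an explicit family of degree-$2L$ multipliers determines the optimal margin within a factor $1+4/(L\nu)$, which gives an exact robustness criterion at each prescribed rate; and (iii) optimality of LTI controllers fails at $\nu=0$, where adaptation can raise the margin from one to infinity. The competing policies may be nonlinear, discontinuous and time-varying, may have infinite memory, and need not have finite gain. The proof combines a Gramian representation of trajectories and semidefinite duality with Blackwell's approachability argument.
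\end{abstract}

\section{Introduction}

Stabilizing a linear plant in the presence of several uncertain dynamic blocks is a central problem of robust control. The standard approach is $\mu$-synthesis, which minimizes a scaled $\mathcal H_\infty$ norm over linear time-invariant (LTI) controllers and over scalings that commute with the uncertainty \cite{zdg,pd}. For a \emph{given LTI controller}, the meaning of the scalings is well understood. Constant scalings are exact for arbitrarily fast time-varying uncertainty \cite{mt,shamma,paganini}, and frequency-dependent scalings are exact in the limit of arbitrarily slow variation \cite{pt}.

Much less is known about the restriction to LTI controllers. The question of whether nonlinear or adaptive feedback can do better goes back to the 1980s \cite{kp,kgp,poollating,cp}, and a chapter of the monograph \cite{pus} is devoted to it. For one unstructured block, nonlinear time-varying control brings no advantage in robust stabilization \cite{kgp,poollating}. For constant unknown parameters it can bring a large one \cite{ps,shv}. For structured dynamic uncertainty, Savkin and Petersen \cite{sp95} proved that linear control is as good as nonlinear control. Their theorem concerns uncertainty without a rate bound, and time-invariant controllers for which the nominal closed loop is asymptotically stable.

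These hypotheses leave out the situation in which adaptation seems most promising. An adaptive controller retains what it has learned, so its state does not return to the origin. It could monitor the energy in each uncertainty channel and retune its scalings, or try to identify an uncertainty that varies slowly. To our knowledge, it has remained open whether such a controller can outperform every LTI controller. At a fixed finite rate of variation, we do not know of an exact condition even for the robustness of a given LTI loop.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Result & Uncertainty & Rate bound & Controllers covered\\
\midrule
\cite{kgp,poollating} & one block & -- & nonlinear, time-varying\\
\cite{mt,shamma,paganini} & structured & none & a fixed LTI loop (exact test)\\
\cite{pt} & structured & $\nu\to0$ & a fixed LTI loop (exact test)\\
\cite{ks} & structured & fixed $\nu$ & a fixed LTI loop (sufficient test)\\
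\cite{sp95} & structured & none & nonlinear, time-invariant, stable nominal loop\\
Theorem~\ref{thm:main} & structured & any $\nu\in(0,\infty]$ & all causal policies\\
\bottomrule
\end{tabular}
\caption{Settings of the closest earlier results. Theorem~\ref{thm:main} allows repeated blocks and a different rate for each block. It does not extend to $\nu=0$ (Example~\ref{ex:zero}).}
\label{tab:compare}
\end{table}

\subsection{Our results}

We settle both questions in discrete time. Our starting point is the argument by which Watanabe and Zheng \cite{wz} show that linear policies are globally optimal for the linear quadratic regulator. They replace trajectories by their Gramians, enclose these in the feasible set of a semidefinite program (SDP), and use duality to show that a linear policy closes the gap. We apply this idea to the signals that enter and leave the uncertainty. Table~\ref{tab:compare} compares the outcome with earlier work.

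\begin{enumerate}
\item \textbf{Global optimality of LTI policies.} At every positive rate bound, the best stability margin over all causal policies equals the best margin over finite-order LTI controllers (Theorem~\ref{thm:main}). A competing policy only has to map $\ell_2$ disturbances to $\ell_2$ signals, separately for each uncertainty. The same conclusion holds for robust performance (Corollary~\ref{cor:perf}). In particular, the global optimum of the $D$--$K$ objective limits every adaptive controller, however slowly the uncertainty varies (Corollary~\ref{cor:D}).

\item \textbf{Strong duality at a prescribed rate.} The dual of an explicit SDP cone of Gramians yields multipliers of degree $2L$. They determine the optimal margin within a factor $1+4/(L\nu)$. For a fixed loop this gives a convergent hierarchy of linear matrix inequalities (LMIs) (Corollary~\ref{cor:analysis}). For synthesis, it shows that adding $O(1/(\epsilon\nu))$ controller states per uncertainty channel suffices to come within a factor $1-\epsilon$ of every causal policy.

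\item \textbf{A discontinuity at zero rate.} We give a two-block plant whose optimal margin is $1$ for every $\nu>0$. At $\nu=0$ its LTI margin is still $1$, but a simple adaptive policy has infinite margin (Example~\ref{ex:zero}).
\end{enumerate}

\subsection{Related works}

\noindent\textbf{Nonlinear versus linear control.} Optimality of linear controllers for a single induced norm was studied in \cite{kp,ff,sd}. For structured uncertainty, the closest result is \cite{sp95}. A variant allows time-varying controllers but assumes a quadratic storage function \cite{sp96}. The proof in \cite{sp95} rests on the lossless S-procedure for shift-invariant sets of signals \cite{mt}. There, responses are shifted in time and concatenated to show that the achievable energies form a set with convex closure. This step is not available for a policy that changes its behavior after each experiment. We replace it by the projection rule of Blackwell \cite{blackwell}, which changes the multiplier in response to what the policy has done.

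\medskip
\noindent\textbf{Uncertainty with a bounded rate of variation.} We use the commutator notion of rate from Poolla and Tikku \cite{pt}. K\"oro\u{g}lu and Scherer \cite{ks} obtained sufficient LMI tests at a fixed rate from a generalized swapping lemma. Our multipliers are of this swapping type. The new part is the converse, with its error bound.

\medskip
\noindent\textbf{Gramians and distance formulas.} The Gramian representation originates in covariance control \cite{hs}; see \cite{wz} for its use in primal--dual analysis. We also use the distance formula of Arveson and Parrott \cite{arveson,parrott}, whose role in control goes back to \cite{ff}. Averaging an operator over time shifts is a familiar device from \cite{sd}.

\subsection{Paper outline}

Section~\ref{sec:prelim} formulates the problem. Section~\ref{sec:duality} introduces the Gramian cone and its dual, and presents the main theorem and its consequences. Section~\ref{sec:proof} constructs the destabilizing uncertainty. Section~\ref{sec:conclusion} concludes, and the appendix contains the remaining proofs.

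\medskip
\noindent\textbf{Notations.} We write $\ell_2$ for the real square-summable vector sequences on $\mathbb Z$, and $S$ for the shift $(Ss)(t)=s(t-1)$. The norm of $s$ restricted to a set of times $I$ is $\|s\|_I$, and $\|s\|_T$ refers to $I=(-\infty,T]$. We identify a stable causal LTI system with its frequency response, so that $S$ corresponds to $e^{-j\omega}$. The norm of an operator or matrix is the induced norm. An operator $\Theta$ \emph{reads from} $I$ and \emph{writes to} $I'$ if $\Theta=P_{I'}\Theta P_I$, where $P_I$ is restriction to $I$. We use $1/0=\infty$ and $1/\infty=0$.

\section{Preliminaries}\label{sec:prelim}

This section defines the uncertain system and the two optimal margins that we compare.

\subsection{Robust stabilization with structured uncertainty}

Consider the system
\begin{subequations}\label{eq:system}
\begin{align}
x(t+1)&=Ax(t)+B_1p(t)+B_2u(t)+e^x(t),\qquad x(0)=0\in\R^n,\notag\\
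q(t)&=C_1x(t)+D_{11}p(t)+D_{12}u(t),\label{eq:plant}\\
y(t)&=C_2x(t)+D_{21}p(t)+e^y(t),\notag\\
p&=\Delta q+e^p,\label{eq:delta}
\end{align}
\end{subequations}
with control $u$, measurement $y$ and disturbance $e=(e^x,e^y,e^p)$. All signals vanish for $t<0$.

\begin{assumption}\label{ass}
The pair $(A,B_2)$ is stabilizable and the pair $(C_2,A)$ is detectable.
\end{assumption}

This assumption is in force throughout. The uncertainty has the structure
\begin{equation}\label{eq:structure}
\Delta=\diag(I_{k_1}\otimes\Delta_1,\dots,I_{k_r}\otimes\Delta_r),
\end{equation}
where $\Delta_i$ is a bounded linear operator from $\R^{n_i}$-valued to $\R^{m_i}$-valued $\ell_2$ signals. We partition $q=(q_1,\dots,q_r)$ and regard $q_i=(q_i^1,\dots,q_i^{k_i})$ as a tuple of signals, on each of which $\Delta_i$ acts. The signal $p$ is partitioned in the same way. For $\nu\in[0,\infty]^r$, let
\[
\B_\nu=\{\Delta\text{ causal, of the form \eqref{eq:structure}}:\ \|\Delta_i\|\le1,\ \|S\Delta_i-\Delta_iS\|\le\nu_i\text{ for all }i\}.
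\]
Thus $\nu_i=0$ describes an LTI block, and $\nu_i=\infty$ describes a block with no rate bound.

\subsection{Problem statement}

A \emph{policy} $\pi$ is any sequence of maps $u(t)=\pi_t(y(0),\dots,y(t))$. No regularity is assumed.

\begin{definition}\label{def:stab}
A policy \emph{stabilizes} $\Delta$ if, for every $e\in\ell_2$, every solution of \eqref{eq:system} has $(x,u,p)\in\ell_2$. Its \emph{margin} is the supremum of the $\rho\ge0$ such that it stabilizes every $\Delta\in\rho\B_\nu$, with $\sup\emptyset=0$.
\end{definition}

This notion requires neither finite gain nor uniformity in $\Delta$. Algebraic loops will play no role, because the destabilizing uncertainty we construct is strictly causal.

Let $\rho^*(\nu)$ be the supremum of the margin over all policies. Let $\rho_\lti(\nu)$ be the supremum over finite-order LTI controllers $K$ that internally stabilize \eqref{eq:plant}. The letter $K$ always denotes such a controller, and $T_K$ is its closed-loop map from $p$ to $q$. Clearly $\rho_\lti(\nu)\le\rho^*(\nu)$. We ask whether equality holds, and how the two margins can be characterized.

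\section{Strong Duality and Global Optimality of Linear Policies}\label{sec:duality}

We first enclose the Gramians of all pairs $(q,\Delta q)$ in an SDP cone. We then compute its dual and show that the resulting bound is tight over all policies. Unless stated otherwise, $\nu\in(0,\infty]^r$.

\subsection{Gramian representation and an outer approximation}

A \emph{shift space} is a real Hilbert space with an orthogonal operator, which we again denote by $S$. For a tuple $s=(s^1,\dots,s^k)$ in a shift space and an integer $L\ge0$, define the Gramian
\[
\Gamma_L(s)=\big[\langle S^as^\alpha,S^bs^\beta\rangle\big]_{(a,\alpha),(b,\beta)},\qquad -L\le a,b\le L,\quad 1\le\alpha,\beta\le k.
\]
It belongs to the cone $\T_L^k$ of positive semidefinite block Toeplitz matrices with $k\times k$ blocks.

Let $\Lambda(\omega)$ be the block column $(e^{-j\omega a}I_k)_{a=-L}^{L}$. For a real symmetric matrix $\mathsf X$ and a block Toeplitz matrix $G$, the number $\operatorname{tr}(\mathsf XG)$ depends on $\mathsf X$ only through the trigonometric polynomial $X=\Lambda^\her\mathsf X\Lambda$. We denote it by $\langle X,G\rangle$. For a tuple of $\ell_2$ signals with Fourier transform $\hat s$,
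\begin{equation}\label{eq:parseval}
\langle X,\Gamma_L(s)\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}\hat s^\her(X\otimes I)\hat s\,d\omega .
\end{equation}
If $X(\omega)\succ0$ for all $\omega$, the matrix Fej\'er--Riesz theorem gives $X=\Psi^\her\Psi$. Here $\Psi$ is a real polynomial in $S$ of degree at most $2L$ with a stable causal inverse. In any shift space we then have $\langle X,\Gamma_L(s)\rangle=\|\Psi s\|^2$.

\begin{lemma}\label{lem:toeplitz}
Every matrix in $\T_L^k$ is the Gramian of a tuple in some shift space. Moreover, $\langle X,\cdot\rangle$ is nonnegative on $\T_L^k$ if and only if $X(\omega)\succeq0$ for all $\omega$.
\end{lemma}

The proof is in Appendix~\ref{app:dual}. Now fix $L\ge1$. Set $L_i=L$ if $\nu_i<\infty$, and $L_i=0$ otherwise. For a tuple $h=(h_a^\alpha)$ indexed by $|a|\le L_i$ and $1\le\alpha\le k_i$, the following matrices are linear functions of $Z=\Gamma_{L_i}(h)$:
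\begin{gather*}
\A_0(Z)=\Gamma_{L_i}(h_0),\qquad \A_1(Z)=\big[\langle h_a^\alpha,h_b^\beta\rangle\big]_{-L_i\le a,b\le L_i},\\
\A_2(Z)=\big[\langle Sh_a^\alpha-h_{a+1}^\alpha,\,Sh_b^\beta-h_{b+1}^\beta\rangle\big]_{-L_i\le a,b<L_i}.
\end{gather*}
Let $E$ and $E_+$ be the matrices that delete the last and the first block of a vector indexed by $|a|\le L_i$. Let $E_0$ select its block $a=0$. We define
\begin{equation}\label{eq:cone}
\C_i=\left\{(G,H)\ \middle|\ \begin{array}{l}G\in\T_{L_i}^{k_i},\ \ H=\A_0(Z)\ \text{ for some }Z\in\T_{L_i}^{(2L_i+1)k_i}\\[2pt] \text{with }\A_1(Z)\preceq G\ \text{ and }\ \A_2(Z)\preceq\nu_i^2EGE^\tr\end{array}\right\}.
\end{equation}
If $\nu_i=\infty$, the last constraint is absent and $\C_i=\{(G,H):G\succeq H\succeq0\}$. Each $\C_i$ is a convex cone. It is closed because $\A_1(Z)$ is the diagonal block of $Z$, so that $G$ bounds $Z$. We write $\C=\prod_i\C_i$ and $\Gamma(q)=(\Gamma_{L_i}(q_i))_i$.

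The cone is an outer approximation:
\begin{equation}\label{eq:outer}
(\Gamma(q),\Gamma(\Delta q))\in\C\qquad\text{for all }q\in\ell_2\text{ and }\Delta\in\B_\nu .
\end{equation}
Indeed, take $h_a^\alpha=\Delta_iS^aq_i^\alpha$. The constraint on $\A_1$ follows from $\|\Delta_i\|\le1$. The constraint on $\A_2$ follows from $Sh_a^\alpha-h_{a+1}^\alpha=(S\Delta_i-\Delta_iS)S^aq_i^\alpha$.

\subsection{A Lagrange dual formulation}

Let $\C_i^*$ be the set of pairs $(X,Y)$ of trigonometric polynomials as above, of degree at most $2L_i$, such that $\langle X,G\rangle\ge\langle Y,H\rangle$ on $\C_i$. Put $\C^*=\prod_i\C_i^*$, with pairings summed over the blocks. The dual cone has an explicit description, proved in Appendix~\ref{app:dual}.

\begin{lemma}\label{lem:dual}
Let $0<\nu_i<\infty$. Then $(X,Y)\in\C_i^*$ if and only if there are $W_1,W_2\succeq0$ such that, for all $\omega$,
\begin{equation}\label{eq:fdi}
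\begin{aligned}
X(\omega)&\succeq\Lambda(\omega)^\her\big(W_1+\nu_i^2E^\tr W_2E\big)\Lambda(\omega),\\
E_0^\tr Y(\omega)E_0&\preceq W_1+(e^{-j\omega}E-E_+)^\her W_2(e^{-j\omega}E-E_+).
\end{aligned}
\end{equation}
If $\nu_i=\infty$, then $\C_i^*$ consists of the constant pairs with $X\succeq0$ and $X\succeq Y$.
\end{lemma}

In both cases $X(\omega)\succeq0$ for every pair in $\C_i^*$. Also $(I,I)\in\C_i^*$, by the constraint on $\A_1$.

Let $\D_L$ be the set of \emph{scalings} $\Psi=\diag(\Psi_i\otimes I_{n_i})$ and $\Phi=\diag(\Phi_i\otimes I_{m_i})$ of the following kind. The factors $\Psi_i$ and $\Phi_i$ are real $k_i\times k_i$ polynomials in $S$ of degree at most $2L_i$ with stable causal inverses, and $(\Psi_i^\her\Psi_i,\Phi_i^\her\Phi_i)\in\C_i^*$. By \eqref{eq:outer},
\begin{equation}\label{eq:valid}
\|\Phi\Delta\Psi^{-1}\|\le1\qquad\text{for all }(\Psi,\Phi)\in\D_L\text{ and }\Delta\in\B_\nu .
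\end{equation}
The dual problem is the scaled $\mathcal H_\infty$ problem
\begin{equation}\label{eq:gammaL}
\gamma_L=\inf_{K}\ \inf_{(\Psi,\Phi)\in\D_L}\|\Psi T_K\Phi^{-1}\|<\infty .
\end{equation}

\subsection{Strong duality over all causal policies}

We can now state the main result. Write $\nu_{\min}=\min_i\nu_i$.

\begin{theorem}[Strong duality and global optimality]\label{thm:main}
Let Assumption~\ref{ass} hold and let $\nu\in(0,\infty]^r$. For every $L\ge1$,
\begin{equation}\label{eq:sandwich}
\frac1{\gamma_L}\le\rho_\lti(\nu)\le\rho^*(\nu)\le\Big(1+\frac4{L\nu_{\min}}\Big)\frac1{\gamma_L}.
\end{equation}
Consequently,
\[
\rho^*(\nu)=\rho_\lti(\nu)=\lim_{L\to\infty}1/\gamma_L .
\]
For each $\rho<1/\gamma_L$, there is an LTI controller of order at most $n+2L(\dim p+\dim q)$ that stabilizes $\rho\B_\nu$, with a gain from $e$ to $(x,u,p)$ that is bounded uniformly in $\Delta$.
\end{theorem}

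The first inequality in \eqref{eq:sandwich} is weak duality. The last one follows from the next proposition, which is proved in Section~\ref{sec:proof}.

\begin{proposition}[Destabilization of an arbitrary policy]\label{prop:destab}
Suppose $\gamma_L>0$. For every policy there is a strictly causal $\Delta\in\gamma_L^{-1}\B_{\nu+4/L}$ that the policy does not stabilize. Here $4/L$ is added to each entry of $\nu$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<\rho<1/\gamma_L$, and choose $K$ and $(\Psi,\Phi)\in\D_L$ with $\rho\|\Psi T_K\Phi^{-1}\|<1$. For $\Delta\in\rho\B_\nu$, the operator $\Phi\Delta\Psi^{-1}$ is causal and has norm at most $\rho$ by \eqref{eq:valid}. Every solution of \eqref{eq:system} therefore satisfies
\[
\|\Phi p\|_T\le\rho\|\Psi T_K\Phi^{-1}\|\,\|\Phi p\|_T+c\|e\|\qquad\text{for all }T,
\]
with $c$ independent of $\Delta$. This bounds $p$, and hence $(x,u)$, and proves the first inequality.

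The plant \eqref{eq:plant} with the stable weights $\Psi$ and $\Phi^{-1}$ attached is stabilizable and detectable. Its order is at most $n+2L(\dim p+\dim q)$. A strict $\mathcal H_\infty$ bound achieved by some stabilizing LTI controller is also achieved by one whose order is at most that of the plant \cite{ga}. This gives the order bound.

The last inequality is trivial if $\gamma_L=0$. Otherwise it follows from Proposition~\ref{prop:destab} and the inclusion $\B_{\nu+4/L}\subseteq(1+4/(L\nu_{\min}))\B_\nu$. Letting $L\to\infty$ completes the proof.
\end{proof}

\subsection{Consequences for synthesis and analysis}

We record three consequences, whose proofs are in Appendix~\ref{app:cor}. For square matrices $D_i$ of size $k_i$, put $D_q=\diag(D_i\otimes I_{n_i})$ and $D_p=\diag(D_i\otimes I_{m_i})$. The $D$--$K$ objective has the optimal value
\[
\gamma_D=\inf_{K,D}\|D_qT_KD_p^{-1}\|,
\]
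where the $D_i$ range over stable real rational matrices with stable causal inverses. Let $\gamma_D^{\rm const}$ be the same infimum over constant invertible $D_i$.

\begin{corollary}[$D$--$K$ synthesis is a fundamental limit]\label{cor:D}
For every $\nu\in(0,\infty]^r$ we have $\rho^*(\nu)\le1/\gamma_D$, and $\rho^*(\nu)\to1/\gamma_D$ as $\max_i\nu_i\to0$. If all $\nu_i=\infty$, then $\rho^*(\nu)=1/\gamma_D^{\rm const}$, and this value is approached by LTI controllers of order at most $n$.
\end{corollary}

Next, let a further input $w$ enter \eqref{eq:plant} in the same way as $p$, and let a further output $z$ be formed in the same way as $q$. We normalize the uncertainty radius and the performance level to one. A competing policy is allowed a finite transient of any size, which may depend on $\Delta$, $w$ and $e$.

\begin{corollary}[Robust performance]\label{cor:perf}
Let $\nu\in(0,\infty]^r$. Suppose that some policy has the following properties for all $\Delta\in\B_\nu$, all $e\in\ell_2$ and all solutions:
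\begin{enumerate}
\item if $w\in\ell_2$, then $(x,u,p)\in\ell_2$;
\item for every sequence $w$, we have $\sup_T(\|z\|_T^2-\|w\|_T^2)<\infty$.
\end{enumerate}
Then, for every $\lambda>1$, there is a finite-order LTI controller that stabilizes every $\Delta\in\lambda^{-1}\B_\nu$ and gives $\|z\|\le\lambda\|w\|$ for all these $\Delta$ and all $w\in\ell_2$ when $e=0$.
\end{corollary}

Finally, consider a plant without control, that is, $B_2=0$ and $D_{12}=0$. This covers any fixed LTI closed loop. Its map from $p$ to $q$ is a stable system $T$.

\begin{corollary}[Exact analysis at a prescribed rate]\label{cor:analysis}
Let $\nu\in(0,\infty]^r$ and $\rho>0$. The stability margin of $T$ exceeds $\rho$ if and only if, for some $L$, there are pairs $(X_i,Y_i)$ as in Lemma~\ref{lem:dual} such that, for all $\omega$,
\begin{equation}\label{eq:test}
X_i\succ0,\qquad Y_i\succ0,\qquad \rho^2\,T^\her\diag(X_i\otimes I_{n_i})\,T\prec\diag(Y_i\otimes I_{m_i}).
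\end{equation}
The test succeeds at level $L$ whenever the margin exceeds $(1+4/(L\nu_{\min}))\rho$.
\end{corollary}

For fixed $L$ and $\rho$, conditions \eqref{eq:fdi} and \eqref{eq:test} are linear in the unknowns. The Kalman--Yakubovich--Popov lemma \cite{rantzer} turns them into finitely many LMIs.

\subsection{The role of a positive rate}

The hypothesis $\nu_{\min}>0$ cannot be removed.

\begin{example}[Adaptation helps at zero rate]\label{ex:zero}
Consider two scalar blocks and the plant below, with $e^x$ and $e^y$ added as in \eqref{eq:plant}:
\[
x_1(t+1)=p_1(t),\quad x_2(t+1)=p_1(t)-u(t),\qquad q=(p_2,x_2),\quad y=(p_2,x_1).
\]
The loop is well posed for every policy and every causal $\Delta$. The stabilizing LTI controllers are the stable systems $K=[K_1\ K_2]$, and
\[
T_K=\begin{bmatrix}0&1\\S(1-K_2S)&-SK_1\end{bmatrix}.
\]
The frequency response of $1-K_2S$ has mean $1$, so its modulus is at least $1$ at some frequency. Diagonal scaling preserves the product of the off-diagonal entries of $T_K$. Hence the scaled norm at that frequency is at least $1$, and $\gamma_D\ge1$. Since $K=0$ gives $\|T_K\|=1$, Corollary~\ref{cor:D} yields
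\[
\rho^*(\nu)=1\qquad\text{for every }\nu\in(0,\infty]^2 .
\]
For two complex scalar blocks, $\mu$ equals its scaled upper bound \cite{pd}. The small-$\mu$ theorem \cite{zdg} thus gives $\rho_\lti(0)=1$ as well.

Now let $\phi_t=(y_1(t),y_1(t-1),\dots)$ and $\hat\theta_0=0$, and use the normalized gradient policy
\begin{equation}\label{eq:nlms}
u(t)=\langle\hat\theta_t,\phi_t\rangle,\qquad \hat\theta_{t+1}=\hat\theta_t+\frac{y_2(t+1)-u(t)}{1+\|\phi_t\|^2}\,\phi_t .
\end{equation}
It stabilizes every pair of bounded causal blocks in which $\Delta_1$ is LTI; see Appendix~\ref{app:example}. Therefore $\rho^*(0)=\infty$. \hfill$\square$
\end{example}

\begin{remark}[Memory of the uncertainty]
As in \cite{pt}, the set $\B_\nu$ limits the rate of variation but not the memory of $\Delta$. Our construction uses long delays. Theorem~\ref{thm:main} therefore does not conflict with the benefits of adaptation for parametric uncertainty \cite{ps,shv}, or for slowly varying systems with uniformly decaying memory \cite{zw}. Long memory alone does not explain the theorem, since Example~\ref{ex:zero} allows every bounded causal LTI block. \hfill$\square$
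\end{remark}

\section{Destabilization via Gramians and Approachability}\label{sec:proof}

This section proves Proposition~\ref{prop:destab}. Fix a policy. Dividing $B_1$, $D_{11}$ and $D_{21}$ by $\gamma_L$ rescales $p$ and $\Delta$ without changing $u$ or $y$, so we may assume $\gamma_L=1$. We may also assume that the policy stabilizes $\Delta=0$. The proof has three steps.
\begin{itemize}
\item \textbf{Step 1.} For each multiplier in $\C^*$, a finite probing input either provokes a very large response, or produces Gramians that nearly satisfy the inequality of that multiplier.
\item \textbf{Step 2.} A pair of signals whose Gramians are close to $\C$ is nearly interpolated by a structured operator with rate at most $\nu+4/L$.
\item \textbf{Step 3.} Choosing the multipliers adaptively drives averaged Gramians toward $\C$. Matching later inputs with earlier outputs makes the interpolating operator causal.
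\end{itemize}

\subsection{Probing a policy with a dual certificate}

Choose $F$ and $F_o$ such that $A+B_2F$ and $A+F_oC_2$ are Schur stable, and define
\[
\hat x(t+1)=A\hat x(t)+B_2u(t)-F_o\tilde y(t),\qquad \tilde y=y-C_2\hat x,\qquad v=u-F\hat x,\qquad \hat x(0)=0.
\]
In an \emph{experiment} we remove \eqref{eq:delta} and choose two inputs $p$ and $d$ freely, setting $e^y=d$ and $e^x=-F_od$. Then
\begin{equation}\label{eq:observer}
\begin{aligned}
(x-\hat x)(t+1)&=(A+F_oC_2)(x-\hat x)(t)+(B_1+F_oD_{21})p(t),\\
\hat x(t+1)&=(A+B_2F)\hat x(t)+B_2v(t)-F_o\tilde y(t).
\end{aligned}
\end{equation}
Hence there are stable causal rational systems $T_1,\dots,T_4$, independent of the policy, with
\begin{equation}\label{eq:youla}
\tilde y=T_3p+d,\qquad q=T_1p+T_2v+T_4d .
\end{equation}
We use three facts. First, induction on $t$ shows that $v(t)$ is a function of $\tilde y(0),\dots,\tilde y(t)$. Second, if $Q$ has a finite impulse response (FIR), the law $v=Q\tilde y$ is a stabilizing LTI controller with $T_K=T_1+T_2QT_3$. Third, finitely supported $(p,d)$ give $q,v\in\ell_2$, because the policy stabilizes $\Delta=0$.

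The next lemma is a finite-horizon form of the classical duality for model matching. A proof is included in Appendix~\ref{app:cert}.

\begin{lemma}[Dual certificate]\label{lem:cert}
Let $R_1,R_2,R_3$ be stable causal real rational matrices. Assume that $R_2$ has a constant left inverse, that $R_3$ has a constant right inverse, and that $\|R_1+R_2QR_3\|\ge1$ for all causal FIR $Q$. For every $\theta\in(0,1)$, there are integers $-1\le\tau<N$ and unit-norm signals $f,g$ supported in $[0,N)$ such that
\begin{enumerate}
\item $(R_3f)(t)=0$ for all $t\le\tau$;
\item $\langle g,R_2v\rangle=0$ whenever $v(t)=0$ for all $t\le\tau$;
\item $\langle g,R_1f\rangle>\theta$.
\end{enumerate}
\end{lemma}

The input $f$ is invisible up to time $\tau$, and later control actions cannot affect the output in the direction $g$. Neither property depends on the policy or on its past.

\begin{lemma}[Probing]\label{lem:probe}
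Let $(X,Y)\in\C^*$, $\sigma>0$ and $\epsilon\in(0,1)$, and let the inputs before time $t_0$ be given. There is a probe $(p^\circ,d^\circ)$, supported in a finite interval $[t_0,t_1)$, with $\|p^\circ\|^2+\|d^\circ\|^2=\sigma$ and the following property. For any $t_2\ge t_1$, apply the probe on $[t_0,t_2)$, and let $q^\circ,v^\circ$ be the restrictions of $q,v$ to that interval. Then either
\begin{equation}\label{eq:large}
\|q^\circ\|^2+\|v^\circ\|^2>\sigma/\epsilon,
\end{equation}
or
\begin{equation}\label{eq:small}
\|d^\circ\|^2\le\epsilon\sigma\qquad\text{and}\qquad\langle X,\Gamma(q^\circ)\rangle-\langle Y,\Gamma(p^\circ)\rangle\ge-\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that some $Y_i(\omega)$ is not positive semidefinite. By \eqref{eq:parseval}, there is a finitely supported $p^\circ$ with $\langle Y,\Gamma(p^\circ)\rangle<0$. Shift it, scale it, and take $d^\circ=0$. Since all $X_i\succeq0$, condition \eqref{eq:small} holds.

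Otherwise, fix $\delta\in(0,1)$ and factor $X_i+\delta^2I=\Psi_i^\her\Psi_i$ and $Y_i+\delta^2I=\Phi_i^\her\Phi_i$. Since $(I,I)\in\C_i^*$, we have $(\Psi,\Phi)\in\D_L$. Put
\[
R_1=\begin{bmatrix}\Psi T_1\Phi^{-1}&\delta\Psi T_4\\0&0\end{bmatrix},\qquad R_2=\begin{bmatrix}\Psi T_2\\\delta I\end{bmatrix},\qquad R_3=\begin{bmatrix}T_3\Phi^{-1}&\delta I\end{bmatrix}.
\]
The upper left block of $R_1+R_2QR_3$ is $\Psi T_K\Phi^{-1}$, whose norm is at least $\gamma_L=1$. Apply Lemma~\ref{lem:cert} with $\theta^3=1-\delta^2$, and write $f=(f_1,f_2)$. Let $\bar d=\delta f_2$. Let $\bar p$ be the truncation of $\Phi^{-1}f_1$ at a time beyond $N$, chosen so late that
\begin{equation}\label{eq:trunc}
\|\Phi\bar p\|^2+\delta^{-2}\|\bar d\|^2\le1/\theta .
\end{equation}
This is possible because the left side tends to $\|f\|^2=1$. Choose $\lambda>0$ with $\lambda^2(\|\bar p\|^2+\|\bar d\|^2)=\sigma$.

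Measure time from $t_0$, take $t_1\ge t_0+N$ beyond the support of $(\bar p,\bar d)$, and compare the two probes $\pm\lambda(\bar p,\bar d)$. By \eqref{eq:youla} and the first property in Lemma~\ref{lem:cert}, they produce the same $\tilde y$ up to time $\tau$. They therefore produce the same $v$ up to time $\tau$. On $[0,N)$, their responses satisfy
\[
\begin{bmatrix}\Psi q^\circ_+\\\delta v^\circ_+\end{bmatrix}-\begin{bmatrix}\Psi q^\circ_-\\\delta v^\circ_-\end{bmatrix}=2\lambda R_1f+R_2(v^\circ_+-v^\circ_-).
\]
The inner product of the right side with $g$ exceeds $2\lambda\theta$. For one of the signs, the norm of $(\Psi q^\circ,\delta v^\circ)$ on $[0,N)$ thus exceeds $\lambda\theta$. By causality, this sign does not depend on $t_2$. Take the corresponding probe as $(p^\circ,d^\circ)$. Then \eqref{eq:trunc} gives
\[
\langle X,\Gamma(q^\circ)\rangle+\delta^2(\|q^\circ\|^2+\|v^\circ\|^2)\ \ge\ \lambda^2\theta^2\ \ge\ (1-\delta^2)\big(\langle Y,\Gamma(p^\circ)\rangle+\delta^{-2}\|d^\circ\|^2\big).
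\]
Let $c$ bound all $\|X_i(\omega)\|$ and $\|Y_i(\omega)\|$. If \eqref{eq:large} fails, the last display implies
\[
\langle X,\Gamma(q^\circ)\rangle-\langle Y,\Gamma(p^\circ)\rangle\ge-\delta^2(c+1/\epsilon)\sigma,\qquad (1-\delta^2)\|d^\circ\|^2\le\delta^2(c+\delta^2)\sigma/\epsilon .
\]
Choosing $\delta$ small enough, in terms of $c$ and $\epsilon$ only, gives \eqref{eq:small}.
\end{proof}

\subsection{From Gramians to slowly varying operators}

We next prove an approximate converse of \eqref{eq:outer}. For a tuple $s$, let $\mathcal S_\ell(s)=\operatorname{span}\{S^as^\alpha:|a|<\ell,\ 1\le\alpha\le k\}$.

\begin{lemma}\label{lem:transfer}
Let $s,s'$ be $k$-tuples in two shift spaces, let $L'\ge0$, and put $\ell=\max\{L',1\}$. Suppose $\|\Gamma_{L'}(s)-\Gamma_{L'}(s')\|\le\eta$. Then there is a contraction $U$ between the spaces such that
\[
\|Us^\alpha-s'^\alpha\|\le\sqrt\eta\ \text{ for all }\alpha,\qquad\|SU-US\|\le2/\ell .
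\]
Moreover, $U$ vanishes on $\mathcal S_\ell(s)^\perp$ and has range in $\mathcal S_\ell(s')$.
\end{lemma}

\begin{proof}
Let $W$ be the operator on $\R^{k\ell}$ with columns $S^as^\alpha$, $0\le a<\ell$, and define $W'$ from $s'$ in the same way. The matrices $G=W^*W$ and $G'=W'^*W'$ satisfy $\|G-G'\|\le\eta$. Operator monotonicity of the square root gives $\|G^{1/2}-G'^{1/2}\|\le\sqrt\eta$. Take polar decompositions $W=VG^{1/2}$ and $W'=V'G'^{1/2}$, and put $U_0=V'V^*$. This is a contraction, and
\[
\|U_0W-W'\|=\|V'(G^{1/2}-G'^{1/2})\|\le\sqrt\eta .
\]
Define $U=\ell^{-1}\sum_{a=0}^{\ell-1}S^{-a}U_0S^a$. Each term maps $s^\alpha$ to within $\sqrt\eta$ of $s'^\alpha$. The commutator telescopes to $SU-US=\ell^{-1}(SU_0-S^{1-\ell}U_0S^\ell)$. The last assertion holds because $U_0$ vanishes on $(\operatorname{range}W)^\perp$ and has range in $\operatorname{range}W'$.
\end{proof}

From now on, distances between tuples of Gramians are taken in the Frobenius norm, and $\bar k=\sum_ik_i$.

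\begin{lemma}[Interpolation]\label{lem:interp}
Let $q,p$ be finitely supported, with $\dist((\Gamma(q),\Gamma(p)),\C)\le\eta$. There is an operator $\Theta$ of the form \eqref{eq:structure}, not necessarily causal, such that
\[
\|\Theta_i\|\le1,\qquad\|S\Theta_i-\Theta_iS\|\le\nu_i+4/L,\qquad\|\Theta q-p\|^2\le4\bar k\eta .
\]
It reads from the times within $L-1$ of the support of $q$, and writes to the times within $L-1$ of the support of $p$.
\end{lemma}

\begin{proof}
Fix a block $i$. Let $(G,H)\in\C_i$ be its component of the nearest point in $\C$, and let $Z$ be as in \eqref{eq:cone}. By Lemma~\ref{lem:toeplitz}, there are tuples $\tilde q$ and $h$ with Gramians $G$ and $Z$. Since $\A_1(Z)\preceq G$, the assignment
\[
S^a\tilde q^\alpha\mapsto h_a^\alpha,\qquad|a|\le L_i,
\]
extends linearly to a well-defined contraction $\tilde\Theta$ on the span of these vectors. Extend it by zero on the orthogonal complement. If $\nu_i<\infty$, then
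\[
(S\tilde\Theta-\tilde\Theta S)S^a\tilde q^\alpha=Sh_a^\alpha-h_{a+1}^\alpha,\qquad-L\le a<L .
\]
The constraint on $\A_2$ shows that this commutator has norm at most $\nu_i$ on $\mathcal S_L(\tilde q)$.

Lemma~\ref{lem:transfer}, with $L'=L_i$, gives a contraction $U$ for the pair $(q_i,\tilde q)$ and a contraction $U'$ for the pair $(h_0,p_i)$. Put $\Theta_i=U'\tilde\Theta U$. Then $\|\Theta_iq_i^\alpha-p_i^\alpha\|\le2\sqrt\eta$, and the statement about supports follows from Lemma~\ref{lem:transfer}. Finally,
\[
S\Theta_i-\Theta_iS=(SU'-U'S)\tilde\Theta U+U'(S\tilde\Theta-\tilde\Theta S)U+U'\tilde\Theta(SU-US).
\]
If $\nu_i<\infty$, the range of $U$ lies in $\mathcal S_L(\tilde q)$, so the three terms have norms at most $2/L$, $\nu_i$ and $2/L$. If $\nu_i=\infty$, there is no rate bound to check.
\end{proof}

\subsection{Approachability and causal matching}

We now combine the two preceding steps into one stage of the construction.

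\begin{lemma}[One stage]\label{lem:stage}
Let $\epsilon\in(0,1/2]$, and let the inputs before time $t_-$ be given. There are a finite interval $I=[t_-,t_+)$, inputs $(p,d)$ on $I$, and a strictly causal $\Theta\in\B_{\nu+4/L}$ such that $\Theta$ and $S\Theta-\Theta S$ read from and write to $I$, and
\begin{equation}\label{eq:stage}
\|(p,q,v)\|_I^2\ge\tfrac12,\qquad\|p-\Theta q\|_I^2+\|d\|_I^2\le50\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Parameters.} Put $\beta=(2L+1)(1+1/\epsilon)$ and $\eta=\epsilon/\bar k$. Choose an integer $J\ge(\beta^2+2)/\eta^2$. In the space of the tuples $\Gamma(q)$, partition the ball of radius $\beta$ into finitely many cells of diameter at most $\eta$, and let $N_c$ be their number. Choose an integer $M\ge(N_c+1)/\epsilon$, and put $\sigma=1/(MJ)\le\epsilon$.

\smallskip
\textbf{Windows and gaps.} The stage consists of an initial wait, followed by finitely many \emph{windows}. A \emph{gap} of $2L$ steps precedes the first window and follows every window. No input is applied during the wait or in the gaps. Each window starts with a probe from Lemma~\ref{lem:probe}, with parameters $\sigma$ and $\epsilon$, and contains the whole interval $[t_0,t_1)$ of that lemma.

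Finitely supported inputs give $q\in\ell_2$. We can therefore prolong the wait and each window until the remaining energy of $q$, in the absence of further input, is at most $\epsilon\sigma$. By causality, the energy of $q$ in each gap is then at most $\epsilon\sigma$.

Call a window \emph{large} if \eqref{eq:large} holds on it, and \emph{small} otherwise. Each successive group of $J$ small windows forms a \emph{round}. We stop as soon as $M$ rounds are complete or the number of large windows reaches $\epsilon/\sigma$. There are thus at most $1/\sigma$ small windows and at most $\epsilon/\sigma+1$ large ones. In the first case $\|p\|_I^2\ge1-\epsilon$, by \eqref{eq:small}. In the second case $\|(q,v)\|_I^2\ge1$, by \eqref{eq:large}. This proves the first inequality in \eqref{eq:stage}.

\smallskip
\textbf{Choice of the multipliers.} To a small window we assign $\zeta=\sigma^{-1}(\Gamma(q^\circ),\Gamma(p^\circ))$. Bounding the Frobenius norm by the trace gives $\|\zeta\|_F\le\beta$. Before each window, let $\Sigma$ be the sum of the $\zeta$'s collected so far in the current round. Let $\Pi$ be the projection of $\Sigma$ onto the closed convex cone $\C$, and put $\xi=\Pi-\Sigma$. The functional $\langle\xi,\cdot\rangle$ is nonnegative on $\C$. It can therefore be written as $(G,H)\mapsto\langle X,G\rangle-\langle Y,H\rangle$ with $(X,Y)\in\C^*$. We use this pair in Lemma~\ref{lem:probe}.

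If the window is large, $\Sigma$ is left unchanged. If it is small, then $\langle\xi,\zeta\rangle\ge-1$ by \eqref{eq:small}, and
\[
\dist(\Sigma+\zeta,\C)^2\le\|\zeta-\xi\|_F^2\le\dist(\Sigma,\C)^2+2+\beta^2 .
\]
At the end of a complete round, we obtain $\dist(\Sigma/J,\C)\le\sqrt{(2+\beta^2)/J}\le\eta$.

Let $q^{(m)}$ and $p^{(m)}$ be the restrictions of $q$ and $p$ to the small windows of the complete round $m$. Times in different windows are more than $2L$ apart, so their Gramians add. Hence
\[
(G_m,H_m):=M\big(\Gamma(q^{(m)}),\Gamma(p^{(m)})\big)=\Sigma/J
\]
is within $\eta$ of $\C$, and $\|G_m\|_F\le\beta$.

\smallskip
\textbf{Matching.} Call a complete round $m$ \emph{matched} if there is an earlier round $m'$ with $G_{m'}$ in the same cell as $G_m$, and take the latest such $m'$. At most $N_c$ complete rounds are unmatched, and the map $m\mapsto m'$ is injective. For a matched round, the pair $(\Gamma(q^{(m')}),\Gamma(p^{(m)}))$ is within $2\eta/M$ of $\C$. Lemma~\ref{lem:interp} gives an operator $\Theta^{(m)}$ with
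\begin{equation}\label{eq:match}
\|\Theta^{(m)}q^{(m')}-p^{(m)}\|^2\le8\epsilon/M .
\end{equation}
This operator and its commutator with $S$ read from the times within $L$ of the small windows of round $m'$. They write to the times within $L$ of the small windows of round $m$. The $L$-neighborhoods of different windows are disjoint and lie in $I$. Since round $m'$ precedes round $m$, the operator $\Theta^{(m)}$ is strictly causal.

Let $\Theta$ be the sum of these operators. The summands have pairwise disjoint reading sets and pairwise disjoint writing sets, and so do their commutators. In each block, the norm of either sum is thus the largest norm of a summand. It follows that $\Theta\in\B_{\nu+4/L}$.

\smallskip
\textbf{The residual.} Let $q_{\rm gap}$ be the restriction of $q$ to the gaps. Let $p_{\rm rest}$ be the restriction of $p$ to the large windows and to the small windows of unmatched or incomplete rounds. On $I$,
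\[
p-\Theta q=p_{\rm rest}+\sum_{m\text{ matched}}\big(p^{(m)}-\Theta^{(m)}q^{(m')}\big)-\Theta q_{\rm gap}.
\]
The terms of the sum have disjoint supports, so \eqref{eq:match} bounds its squared norm by $8\epsilon$. Counting windows gives
\begin{align*}
\|p_{\rm rest}\|^2&\le\sigma(\epsilon/\sigma+1)+(N_c+1)/M\le3\epsilon,\\
\|q_{\rm gap}\|^2&\le\epsilon\sigma(1/\sigma+\epsilon/\sigma+2)\le3\epsilon,\\
\|d\|_I^2&\le\epsilon+\sigma(\epsilon/\sigma+1)\le3\epsilon .
\end{align*}
Since $(2\sqrt3+\sqrt8)^2+3<50$, the second inequality in \eqref{eq:stage} follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:destab}}

Starting at time $0$, apply Lemma~\ref{lem:stage} successively with $\epsilon=2^{-1},2^{-2},\dots$. The resulting intervals partition $[0,\infty)$. By causality, later stages do not alter the signals of earlier ones.

Let $\Delta$ be the sum of the operators of all stages. These operators and their commutators read from and write to disjoint intervals. Hence $\Delta$ is strictly causal and belongs to $\B_{\nu+4/L}$. Set
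\[
e^p=p-\Delta q,\qquad e^y=d,\qquad e^x=-F_od .
\]
The signals of the experiment solve \eqref{eq:system} for this $\Delta$ and $e$. By \eqref{eq:stage}, we have $e\in\ell_2$ and $(p,q,v)\notin\ell_2$.

Suppose that $(x,u,p)\in\ell_2$. Then $q\in\ell_2$ by \eqref{eq:plant}, and $x-\hat x\in\ell_2$ by \eqref{eq:observer}. This gives $v=u-F\hat x\in\ell_2$, a contradiction. The policy therefore does not stabilize $\Delta$. \hfill$\square$

\section{Conclusion}\label{sec:conclusion}

For structured dynamic uncertainty with any positive bound on its rate of variation, no causal policy has a better stability margin or robust performance level than LTI control. The common optimal margin is the limit of explicit scaled $\mathcal H_\infty$ problems, with relative error at most $4/(L\nu_{\min})$. The joint search over controllers and multipliers in these problems remains nonconvex. We have not treated continuous time, uncertainty with a prescribed memory bound, or exactly time-invariant uncertainty under a uniform finite-gain requirement.

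\appendix

\section{Technical details in Section~\ref{sec:duality}}

\subsection{Proofs of Lemmas~\ref{lem:toeplitz} and \ref{lem:dual}}\label{app:dual}

\begin{proof}[Proof of Lemma~\ref{lem:toeplitz}]
Write $G\in\T_L^k$ as the Gram matrix of vectors $s_a^\alpha$ in a Euclidean space. Since $G$ is block Toeplitz, the map $s_a^\alpha\mapsto s_{a+1}^\alpha$, $-L\le a<L$, defines an isometry between two subspaces. Extend it to an orthogonal operator $S$. Then $G=\Gamma_L(s_0)$.

If $\langle X,\cdot\rangle$ is nonnegative on $\T_L^k$, then \eqref{eq:parseval}, applied to signals concentrated near the frequencies $\pm\omega$, gives $X(\omega)\succeq0$. Conversely, let $X\succeq0$ and factor $X+\epsilon I=\Psi^\her\Psi$. Then $\langle X+\epsilon I,\Gamma_L(s)\rangle=\|\Psi s\|^2\ge0$, and we let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
The case $\nu_i=\infty$ follows by writing $G=H+(G-H)$. Let $0<\nu_i<\infty$. The pair $(X,Y)$ lies in $\C_i^*$ exactly when the infimum of $\langle X,G\rangle-\langle Y,\A_0(Z)\rangle$, subject to the constraints in \eqref{eq:cone}, is zero. This SDP is strictly feasible, as one sees from $Z=I$ and $G=\lambda I$ with $\lambda$ large. By SDP duality, the infimum is zero if and only if there are $W_1,W_2\succeq0$ such that
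\[
\Big[\langle X,G\rangle-\operatorname{tr}\big((W_1+\nu_i^2E^\tr W_2E)G\big)\Big]+\Big[\operatorname{tr}(W_1\A_1(Z))+\operatorname{tr}(W_2\A_2(Z))-\langle Y,\A_0(Z)\rangle\Big]\ge0
\]
for all positive semidefinite block Toeplitz $G$ and $Z$. This holds if and only if each bracket is nonnegative on its own cone. The second bracket equals
\[
\big\langle W_1+(e^{-j\omega}E-E_+)^\her W_2(e^{-j\omega}E-E_+)-E_0^\tr YE_0,\ Z\big\rangle .
\]
Applying Lemma~\ref{lem:toeplitz} to the two brackets gives \eqref{eq:fdi}.
\end{proof}

\subsection{Proofs of the corollaries}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Let $(\Psi,\Phi)\in\D_L$. In \eqref{eq:valid}, take each $\Delta_i$ to be the constant matrix whose only nonzero entry is a one in position $(1,1)$. This shows that $\|\Phi_i\Psi_i^{-1}\|\le1$. With $D_i=\Psi_i$, we obtain
\[
\|D_qT_KD_p^{-1}\|\le\|\Psi T_K\Phi^{-1}\|\,\|\Phi D_p^{-1}\|\le\|\Psi T_K\Phi^{-1}\| .
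\]
Hence $\gamma_L\ge\gamma_D$ for all $L$, and Theorem~\ref{thm:main} gives $\rho^*(\nu)\le1/\gamma_D$.

Conversely, fix $K$ and $D$. Write $D_i=\sum_{a\ge0}D_{i,a}S^a$, where the coefficients decay exponentially. For $\Delta\in\B_\nu$ we have $\|S^a\Delta_i-\Delta_iS^a\|\le a\nu_i$. Therefore $\|D_p\Delta D_q^{-1}\|\le1+c\max_i\nu_i$, with $c$ depending only on $D$. The small-gain argument in the proof of Theorem~\ref{thm:main} now gives
\[
\rho^*(\nu)\ge\big((1+c\max_i\nu_i)\,\|D_qT_KD_p^{-1}\|\big)^{-1}.
\]
Letting $\max_i\nu_i\to0$ and then optimizing over $K$ and $D$ proves the limit.

If all $\nu_i=\infty$, the scalings in $\D_L$ are constant, and the first paragraph gives $\gamma_L\ge\gamma_D^{\rm const}$. Every constant pair $(D_q,D_p)$ belongs to $\D_L$, so equality holds. Constant weights add no states, which gives the order bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perf}]
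Add a block $w=\Delta_0z+e_0$ with $k_0=1$ and $\nu_0=\infty$. Let $\|\Delta_0\|<1$, $\Delta\in\B_\nu$, and $e,e_0\in\ell_2$. For every solution, the second hypothesis gives a constant $c$ with
\[
\|z\|_T^2\le(\|\Delta_0\|\,\|z\|_T+\|e_0\|)^2+c\qquad\text{for all }T.
\]
Thus $z,w\in\ell_2$, and the first hypothesis gives $(x,u,p)\in\ell_2$. The optimal margin of the augmented problem is therefore at least $1$.

By Theorem~\ref{thm:main}, there are $K$ and scalings $(\diag(\psi_0I,\Psi),\diag(\varphi_0I,\Phi))$ for which the scaled norm is less than $\lambda$. Here $\psi_0$ and $\varphi_0$ are nonzero scalars with $\varphi_0^2\le\psi_0^2$. The small-gain argument shows that $K$ stabilizes $\lambda^{-1}\B_\nu$. For $\Delta$ in this set and $e=0$, inequality \eqref{eq:valid} gives
\[
\psi_0^2\|z\|^2+\|\Psi q\|^2\le\lambda^2\big(\varphi_0^2\|w\|^2+\|\Phi p\|^2\big)\le\lambda^2\psi_0^2\|w\|^2+\|\Psi q\|^2 .
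\]
Hence $\|z\|\le\lambda\|w\|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:analysis}]
The control has no effect on $(x,p,q)$. Thus $T_K=T$, and $\rho^*(\nu)$ is the stability margin of $T$. By spectral factorization, \eqref{eq:test} is feasible at level $L$ exactly when $\rho\gamma_L<1$. Both assertions now follow from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Details of Example~\ref{ex:zero}}\label{app:example}

The argument uses the standard estimate for normalized gradient identification \cite{gs}. Let $\Delta_1$ be LTI. Its impulse response $\theta$ is square summable. We have $p_1=\Delta_1(y_1-e_1^y)+e_1^p$, and so
\[
y_2(t+1)=\langle\theta,\phi_t\rangle+b(t)\qquad\text{for some }b\in\ell_2 .
\]
Put $\chi(t)=y_2(t+1)-u(t)$ and $m_t=1+\|\phi_t\|^2=1+\|y_1\|_t^2$. Then $\chi(t)=\langle\theta-\hat\theta_t,\phi_t\rangle+b(t)$, and \eqref{eq:nlms} gives
\[
\|\theta-\hat\theta_{t+1}\|^2-\|\theta-\hat\theta_t\|^2=-\frac{\chi(t)^2}{m_t}+\frac{2\chi(t)b(t)}{m_t}-\frac{\chi(t)^2}{m_t^2}\le-\frac{\chi(t)^2}{m_t}+b(t)^2 .
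\]
Hence $\sum_t\chi(t)^2/m_t<\infty$. The tail of this series is arbitrarily small, and $m_t$ is nondecreasing. For every $\kappa>0$, there is therefore a constant $c_\kappa$ with
\[
\|\chi\|_T^2\le c_\kappa+\kappa\|y_1\|_T^2\qquad\text{for all }T.
\]
The signals $q_2-S\chi$ and $y_1-\Delta_2q_2$ are in $\ell_2$, so $\|y_1\|_T\le\|\Delta_2\|\,\|\chi\|_T+c$ for some $c$. Choosing $\kappa$ with $\kappa\|\Delta_2\|^2<1$ shows that $y_1,\chi\in\ell_2$. It follows in turn that $p_2$, $p_1$, $y_2$, $u$ and $x$ are in $\ell_2$.

\section{Proof of Lemma~\ref{lem:cert}}\label{app:cert}

We use the finite-dimensional distance formula of Arveson and Parrott \cite{arveson,parrott}. Let $\mathcal N_{-1}\supseteq\dots\supseteq\mathcal N_{N-1}$ and $\mathcal M_{-1}\supseteq\dots\supseteq\mathcal M_{N-1}$ be chains of subspaces of two Euclidean spaces. Assume that $\mathcal N_{-1}$ is the whole first space and that $\mathcal M_{N-1}=\{0\}$. For any linear map $R$ between the spaces,
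\begin{equation}\label{eq:arveson}
\min\{\|R+Z\|:Z\mathcal N_\tau\subseteq\mathcal M_\tau\text{ for all }\tau\}=\max_\tau\big\|P_{\mathcal M_\tau^\perp}R|_{\mathcal N_\tau}\big\| .
\end{equation}
In orthonormal bases adapted to the chains, this is the formula for the distance from a block matrix to the block triangular matrices.

Let $R_i^N$ be the compression of $R_i$ to $[0,N)$, and define
\[
\mathcal N_\tau=\{f:(R_3^Nf)(t)=0\text{ for }t\le\tau\},\qquad\mathcal M_\tau=\{R_2^Nv:v(t)=0\text{ for }t\le\tau\}.
\]
If the right side of \eqref{eq:arveson} for $R=R_1^N$ exceeds $\theta$ for some $N$, a pair of maximizing unit vectors gives the required $f$ and $g$. Suppose instead that for every $N$ there is an admissible $Z_N$ with $\|R_1^N+Z_N\|\le\theta$.

Let $R_2^\ell$ and $R_3^r$ be the constant one-sided inverses, and put $Q_N=R_2^\ell Z_NR_3^r$. These matrices are bounded uniformly in $N$. If a signal vanishes up to time $\tau$, then $R_3^r$ maps it into $\mathcal N_\tau$ and $Z_N$ maps the result into $\mathcal M_\tau$. Applying $R_2^\ell$ then gives a signal that vanishes up to time $\tau$. Thus $Q_N$ is block lower triangular. Moreover, $Z_N$ vanishes on $\mathcal N_{N-1}=\ker R_3^N$ and has range in $\mathcal M_{-1}=\operatorname{range}R_2^N$. Hence $Z_N=R_2^NQ_NR_3^N$.

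Let $V_\omega$ be the isometry given by the block column $N^{-1/2}(e^{j\omega t}I)_{t=0}^{N-1}$, of the appropriate size. Since the impulse responses decay exponentially,
\[
R_i^NV_\omega=V_\omega R_i(\omega)+O(N^{-1/2}),\qquad V_\omega^\her R_i^N=R_i(\omega)V_\omega^\her+O(N^{-1/2}),
\]
uniformly in $\omega$. The function
\[
\hat Q_N(\omega)=V_\omega^\her Q_NV_\omega=\frac1N\sum_{t\ge s}(Q_N)_{ts}\,e^{-j\omega(t-s)}
\]
is the frequency response of a real causal FIR system. Multiplying $R_1^N+R_2^NQ_NR_3^N$ by $V_\omega^\her$ on the left and by $V_\omega$ on the right gives
\[
\|R_1+R_2\hat Q_NR_3\|\le\theta+O(N^{-1/2}).
\]
For large $N$ the right side is less than $1$, which contradicts the hypothesis. \hfill$\square$

\end{document}
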